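\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\td}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\eps}{\varepsilon}

\title{Approximating the Tree-Independence Number:\\ Ratio Two under Bounded Growth, at Least Three in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dallard, Fomin, Golovach, Korhonen, and Milani\v{c} showed that a graph with tree-independence number at most $k$ can be decomposed with independence number at most $8k$ in time $2^{\OO(k^2)}n^{\OO(k)}$. They also showed that a ratio below $5/4$ is \NP-hard for a fixed~$k$.

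We lower the ratio from $8$ to $2$ for growth-bounded graphs, in which balls of radius two have bounded independence number. Unit disk graphs are an example. We obtain independence number $(2+\eps)k$ in time $n^{\OO(k^2)}$, and $2k$ in polynomial time for every fixed $k$. We prove that the ratio $2$ is optimal for these graphs.

We then show that no such algorithm exists for all graphs, unless $\textsf{P}=\NP$. For every $\eps>0$ and every sufficiently large constant $k$, it is \NP-hard to distinguish tree-independence number at most $k$ from tree-independence number larger than $(3-\eps)k$.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition can be efficient even when the bags are large, provided that they contain no large independent sets. The \emph{independence number} of a tree decomposition is the largest size of an independent set inside one bag. Its minimum over all tree decompositions of $G$ is the \emph{tree-independence number} $\tin(G)$, introduced by Yolov~\cite{Yolov} and by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}. Given a decomposition with independence number $k$, many \NP-hard problems can be solved in time $n^{\OO(k)}$~\cite{DMS,LPR,Yolov}. Any factor lost in finding the decomposition therefore multiplies the exponent of the running time.

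The main theorem of Dallard, Fomin, Golovach, Korhonen, and Milani\v{c}~\cite{DFGKM} is an algorithm that loses a factor of $8$ and runs in time $2^{\OO(k^2)}n^{\OO(k)}$. They also proved that deciding $\tin(G)\le4$ is \NP-complete, which excludes ratios below $5/4$ in time $n^{f(k)}$ unless $\textsf{P}=\NP$. We study the best ratio attainable in such time.

\paragraph{Our results.}
Let $\alpha_2(G)$ be the largest size of an independent set contained in a ball of radius two in $G$. Classes on which $\alpha_2$ is bounded are called \emph{growth-bounded}~\cite{KMNW}. They include graphs of bounded degree, graphs of bounded independence number, and intersection graphs of similarly sized fat objects in a fixed dimension. For unit disk graphs, comparing areas gives $\alpha_2\le25$. Our first result improves the ratio of~\cite{DFGKM} on all these classes.

\begin{theorem}\label{thm:alg}
Fix an integer $d\ge1$ and $\eps>0$. Given an $n$-vertex graph $G$ with $\alpha_2(G)\le d$ and an integer $k$, one can in time $n^{\OO(k^2)}$ either construct a tree decomposition of $G$ with independence number at most $(2+\eps)k$, or determine that $\tin(G)>k$.
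\end{theorem}

The hidden constant depends on $d$ and $\eps$. For fixed $k$ and $d$, the choice $\eps=1/(k+1)$ gives independence number at most $2k$ in polynomial time.

One would like to lower the ratio further, or to drop the hypothesis on $\alpha_2$. Our second result rules out both, unless $\textsf{P}=\NP$.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ and every sufficiently large constant $k$, the following hold.
\begin{enumerate}
\item[(a)] It is \NP-hard to distinguish $\tin(G)\le k$ from $\tin(G)>(3-\eps)k$.
\item[(b)] For some $d=d(k,\eps)$, it is \NP-hard to distinguish $\tin(G)\le k$ from $\tin(G)>(2-\eps)k$ on graphs with $\alpha_2(G)\le d$.
\end{enumerate}
\end{theorem}

Thus the best ratio in time $n^{f(k,\alpha_2(G))}$ is exactly $2$, and the lower bound for time $n^{f(k)}$ rises from $5/4$ to $3$. We do not improve the upper bound for general graphs, and our algorithm is slower than that of~\cite{DFGKM}.

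\paragraph{Previous work and applications.}
The first approximation algorithm, due to Yolov~\cite{Yolov}, gives independence number $\OO(k^3)$ in time $n^{\OO(k^3)}$. The algorithm of~\cite{DFGKM} has since been used in an algorithmic metatheorem~\cite{LPR} and in approximation schemes for geometric graphs~\cite{GMY}. Like that algorithm, ours needs no geometric representation.

When $k$ is part of the input, the tree-independence number is at least as hard to approximate as the independence number~\cite{DFGKM}, and Bonnet~\cite{Bonnet} recently excluded constant ratios even for treewidth. Those bounds say nothing about fixed $k$, which is the setting of Theorem~\ref{thm:hard}. Part~(a) also holds for minor-matching hypertree-width: adding a pendant neighbor to each vertex of $G$ gives a graph on which that width equals $\tin(G)$ (see~\cite{DFGKM,Yolov}).

\medskip
Section~\ref{sec:overview} outlines both proofs, and Section~\ref{sec:prelim} collects notation and the results we cite. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:concl} lists what remains open.

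\section{Overview}\label{sec:overview}

\subsection{Outline of the algorithm}

We compute a family of $n^{\OO(k^2)}$ candidate bags and assemble a decomposition by dynamic programming. The work lies in showing that the family contains all bags of a good decomposition.

Consider an optimal decomposition and a set $W$ of vertices with $\alpha(W)=\OO(k)$. There are $\OO(k)$ nodes, called anchors, whose bags cover $W$. We guess how these nodes lie in the tree, which anchor each vertex uses, and how large an independent set of $W$ the bags may contain. For every guess we solve a linear program for fractional bags on~$W$.

In a growth-bounded graph, we can delete a thin set of vertices so that the rest falls apart into such sets $W$. Following Baker's shifting technique~\cite{Baker}, in the fractional form of Dvo\v{r}\'ak~\cite{Dvorak}, we do this in many ways and average the fractional solutions. The average satisfies all constraints up to a small error, and its value at one node depends on only $\OO(k)$ guesses. We interpolate between adjacent nodes and round just below~$1/2$.

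\paragraph{Comparison to the algorithm of Dallard et al.}
Rounding at $1/2$ under independent set constraints comes from~\cite[Lemma~4.1]{DFGKM}. There it produces one separator, and the recursion on balanced separators loses another factor of~$4$. We round an entire decomposition, which avoids that second loss.

\subsection{Outline of the hardness proof}

The basic gadget, a \emph{link}, encodes a hypergraph coloring problem. In suitable units, it can be cut at cost $1$ for a yes-instance, and only at cost about $2$ for a no-instance. This factor of two is akin to the one in $(2+\eps)$-SAT~\cite{AGH}. Tying together $m$ long strands of links gives part~(b).

For part~(a) we add vertices that must accompany every cut. They should cost nothing for a yes-instance and $m$ more for a no-instance. In a no-instance, every cut of a link has a \emph{question} about the coloring that exposes it: whatever the answer, the cut contains a large independent set that would be almost absent if that answer were correct. Each strand has a separate link for every way of answering questions about the earlier strands. The strands run at different scales, so that a decomposition has to face every question while its earlier cuts stay fixed. Cutting a strand commits it to answers. The added vertices extend those independent sets in which later answers contradict earlier cuts.

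\section{Preliminaries}\label{sec:prelim}

We write $\alpha(X)$ for the independence number of $G[X]$, $N(X)$ and $N[X]$ for the open and closed neighborhoods of $X$, and $N^i[X]$ for the set of vertices within distance $i$ of $X$. In a tree decomposition $\td=(T,\{X_t\}_{t\in V(T)})$, the nodes whose bags contain a vertex $v$ form a nonempty subtree $T_v$, and $T_u$ meets $T_v$ for every edge $uv$. We put $\alpha(\td)=\max_t\alpha(X_t)$.

\begin{observation}[folklore, see {\cite[Observation~5.1]{DFGKM}}]\label{obs:biclique}
If $A$ and $B$ are disjoint vertex sets with all edges between them present, then every tree decomposition has a bag containing $A$ or a bag containing~$B$.
\end{observation}

For a tree $F$, an \emph{$F$-partition} of a graph is a partition of its vertices indexed by $V(F)$ such that the ends of each edge lie in the same part or in parts adjacent in~$F$.

\begin{theorem}[Distel and Wood~\cite{DW}]\label{thm:DW}
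Let $h,\Delta\ge1$ be integers. A graph with treewidth less than $h$ and maximum degree at most $\Delta$ has an $F$-partition with parts of size at most $18h\Delta$, where $F$ has maximum degree at most $6\Delta$.
\end{theorem}

We reduce from the following special case of the main theorem of~\cite{GL}. Our argument allows any probability measure on the vertices. It also allows edges to be tuples with repetitions, counted with multiplicity.

\begin{theorem}[Guruswami and Lee~\cite{GL}]\label{thm:GL}
For every integer $r\ge2$ and every $\eta>0$, it is \NP-hard to distinguish the following cases for an $r^2$-uniform hypergraph $H=(U,E)$.
\begin{itemize}
\item Yes: there is a coloring $c\colon U\to[r]$ in which every edge has at least $r-1$ vertices of each color.
\item No: every subset of $U$ of measure at least $\eta$ contains an edge.
\end{itemize}
\end{theorem}

\section{A $(2+\eps)$-approximation algorithm for growth-bounded graphs}\label{sec:alg}

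In this section we prove Theorem~\ref{thm:alg}. We may assume $1\le k\le n$. Put
\[
L=4+\lceil 8/\eps\rceil\qquad\text{and}\qquad\theta=\frac12-\frac2L,
\]
so that $k/\theta\le(2+\eps)k$.

\subsection{From candidate bags to a decomposition}

We use the standard dynamic programming over components~\cite{ACP,GLPR} in the following form.

\begin{lemma}\label{lem:dp}
Given $G$ and a family $\mathcal B$ of vertex sets, one can in time polynomial in $n$ and $|\mathcal B|$ either find a tree decomposition whose bags are subsets of members of $\mathcal B$, or determine that no tree decomposition has all its bags in $\mathcal B$.
\end{lemma}

\begin{proof}
Consider the components of $G$ and of the graphs $G-B$ with $B\in\mathcal B$, by increasing size. Call such a component $C$ \emph{solvable} if some $B\in\mathcal B$ contains $N(C)$, meets $C$, and is such that all components of $G-B$ inside $C$ are solvable. In that case $G[N[C]]$ has a decomposition whose root bag contains $N(C)$: take the root bag $B\cap N[C]$ and attach the decompositions obtained for these smaller components. So we succeed if all components of $G$ are solvable.

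Suppose that a rooted tree decomposition has all bags in $\mathcal B$. We show by induction on $|C|$ that $C$ is solvable whenever there is a node $t$ such that $N(C)\subseteq X_t$ and all bags meeting $C$ are at or below $t$. Let $s$ be the top node of the subtree of bags meeting $C$. Each vertex of $N(C)$ lies in $X_t$ and in a bag at or below $s$, so $N(C)\subseteq X_s$. The components of $G-X_s$ inside $C$ are smaller than $C$ and satisfy the hypothesis with $s$ in place of $t$. Hence $C$ is solvable. Taking the root for $t$ covers the components of~$G$.
\end{proof}

\subsection{Rounding fractional decompositions}

\begin{definition}\label{def:frac}
A \emph{fractional decomposition} of $G$ consists of a tree $T$, a map $a\colon V(G)\to V(T)$, and vectors $x(t)\in[0,1]^{V(G)}$ for $t\in V(T)$, such that:
\begin{enumerate}
\item[(F1)] $x_v(a(v))\ge1-1/L$, and $x_v$ is nonincreasing along every path starting at $a(v)$;
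\item[(F2)] $x_u(t)+x_v(t)\ge1-2/L$ for every edge $uv$ and every $t$ on the path from $a(u)$ to $a(v)$;
\item[(F3)] $\sum_{v\in J}x_v(t)\le k$ for every node $t$ and every independent set $J$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:round}
Given a fractional decomposition, replace each edge of $T$ by a path with $L$ edges and extend $x$ by linear interpolation. Then the sets $B_t=\{v:x_v(t)\ge\theta\}$ form a tree decomposition of $G$ with independence number at most $(2+\eps)k$.
\end{lemma}

\begin{proof}
Interpolation preserves (F1)--(F3), and now each coordinate changes by at most $1/L$ between adjacent nodes. By (F1), the bags containing $v$ form a subtree containing $a(v)$. By (F3), $\alpha(B_t)\le k/\theta$.

For an edge $uv$, let $t$ be the last node on the path from $a(u)$ to $a(v)$ with $u\in B_t$. If $t=a(v)$, then $v\in B_t$. Otherwise $x_u(t)<\theta+1/L$, and (F2) gives $x_v(t)>1-3/L-\theta>\theta$. Again $v\in B_t$.
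\end{proof}

\subsection{Constructing the candidates}

As in~\cite{BBKMZ}, compute a maximal independent set $I$ and partition $V(G)$ into \emph{cells} $C_z$, $z\in I$, with $z\in C_z\subseteq N[z]$. Cells are connected and have independence number at most $d$. Put $M=18kd^3(6d^2)^L=\OO(k)$. A \emph{window} is a nonempty union of at most $M$ cells.

\begin{lemma}\label{lem:windows}
If $\tin(G)\le k$, then there are families $\mathcal W_1,\dots,\mathcal W_L$ of windows with the following properties. The windows of one family are disjoint and have no edges between them. Every vertex lies in a window of at least $L-1$ of the families.
\end{lemma}

\begin{proof}
Let $Q$ be obtained from $G$ by contracting the cells. If $J$ is a maximal independent subset of a set $X$, then $N[X]\subseteq N^2[J]$. Therefore $\alpha(N[X])\le d\,\alpha(X)$, and $X$ meets at most $d\,\alpha(X)$ cells. Applying this to the bags of an optimal decomposition shows that $Q$ has treewidth less than $kd$. Applying it to $X=N^2[z]$ shows that $Q$ has maximum degree at most~$d^2$.

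Take an $F$-partition of $Q$ from Theorem~\ref{thm:DW} and root $F$. For $j\in[L]$, delete the nodes whose depth is congruent to $j$ modulo $L$. Each remaining component has at most $(6d^2)^L$ nodes, so its parts hold at most $M$ cells. Let $\mathcal W_j$ consist of the resulting windows.
\end{proof}

A \emph{listing} of a cell $C$ is a sequence $u_1,\dots,u_\ell$ of at most $d$ vertices of $C$ that dominates $C$. It partitions $C$ into \emph{classes}, by sending each vertex $v$ to the first $i$ with $v\in N[u_i]$.

\begin{definition}
A \emph{pattern} consists of a window $W$, a listing of each of its cells, a tree $S$ with at most $4dM$ nodes, a map $a\colon W\to V(S)$ constant on each class, and a map $b\colon V(S)\to\{0,\dots,k\}$. Its linear program has variables $y_v(s)\in[0,1]$ for $v\in W$ and $s\in V(S)$, and these constraints:
\begin{enumerate}
\item[(P1)] $y_v(a(v))=1$, and $y_v$ is nonincreasing along every path starting at $a(v)$;
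\item[(P2)] $y_u(s)+y_v(s)\ge1$ for every edge $uv$ of $G[W]$ and every $s$ on the path from $a(u)$ to $a(v)$;
\item[(P3)] $\sum_{v\in J}y_v(s)\le b(s)$ for every $s$ and every independent set $J\subseteq W$.
\end{enumerate}
\end{definition}

There are $n^{\OO(k)}$ choices for the window and the listings, and $2^{\OO(k\log(k+1))}\le n^{\OO(k)}$ for the rest. Each program has $n^{\OO(k)}$ constraints, because $\alpha(W)\le dM$. For every feasible program we compute one solution. Let $\mathcal Y$ be the set of all vectors $y(s)$ in these solutions, extended by zeros to $V(G)$. It is computed in time $n^{\OO(k)}$.

\begin{lemma}\label{lem:exists}
If $\tin(G)\le k$, then $G$ has a fractional decomposition in which each vector $L\,x(t)$ is a sum of at most $kL$ members of $\mathcal Y$, with repetitions allowed.
\end{lemma}

\begin{proof}
Fix a rooted tree decomposition $(T,\{X_t\})$ with independence number at most $k$. We first choose the anchors. In each cell, repeatedly pick a remaining vertex $u$ for which the top node of $T_u$ is deepest, and remove the remaining vertices of $N[u]$. For each removed vertex $v$, let $a(v)$ be the top node of $T_u$. The subtree $T_v$ meets $T_u$ and its top node is not deeper, so $v\in X_{a(v)}$. The picked vertices are independent. They therefore form a listing, and $a$ is constant on its classes.

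Next, fix a window $W$ from Lemma~\ref{lem:windows}. Let $T_W$ be the smallest subtree containing $a(W)$. Call a node of $T_W$ \emph{special} if it is in $a(W)$ or has degree at least three in $T_W$. Contract each maximal path of nonspecial nodes to one node. Since $|a(W)|\le dM$, the resulting tree $S$ has at most $4dM$ nodes. Let $\pi\colon V(T_W)\to V(S)$ be the contraction map. For each $s\in V(S)$, choose $t_s\in\pi^{-1}(s)$ minimizing $\alpha(X_{t_s}\cap W)$, and let $b(s)$ be this minimum.

Together with $\pi\circ a$, this defines a pattern. Its program is feasible: let $y(s)$ be the indicator vector of $X_{t_s}\cap W$. Indeed, along a path of $S$ the nodes $t_s$ appear in the same order on a path of $T$. So (P1) holds because $T_v$ is connected and contains $a(v)$, and (P2) holds because $T_u\cup T_v$ is connected. Constraint (P3) holds by the choice of~$b$.

Now let $y$ be the solution that the algorithm computed for this pattern. Put $x^W(t)=y(\pi(t))$ for $t\in V(T_W)$, and $x^W(t)=0$ elsewhere. By (P3) and the minimality of $b$,
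\begin{equation}\label{eq:budget}
\sum_{v\in J}x^W_v(t)\le\alpha(X_t\cap W)
\end{equation}
for every node $t$ and every independent set $J$. Define
\[
x(t)=\frac1L\sum_{j=1}^L\ \sum_{W\in\mathcal W_j}x^W(t).
\]
All windows use the same map $a$. Hence (F1) follows from (P1), since each vertex lies in a window of at least $L-1$ families. The ends of an edge lie in a common window of at least $L-2$ families, so (F2) follows from (P2).

The windows of $\mathcal W_j$ have no edges between them, so $\sum_{W\in\mathcal W_j}\alpha(X_t\cap W)\le k$. With~\eqref{eq:budget}, this proves (F3). It also shows that $x^W(t)\ne0$ for at most $k$ windows of each family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
List all vectors $x$ such that $Lx$ is a sum of at most $kL$ members of $\mathcal Y$. For any two of them, $x$ and $x'$, and any $i\in\{0,\dots,L\}$, form the set
\[
\{v:(1-i/L)\,x_v+(i/L)\,x'_v\ge\theta\}.
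\]
Let $\mathcal B$ consist of those sets whose independence number is at most $(2+\eps)k$. Computing $\mathcal B$ takes time $n^{\OO(k^2)}$. If $\tin(G)\le k$, then Lemmas~\ref{lem:exists} and~\ref{lem:round} give a tree decomposition with all bags in $\mathcal B$. Lemma~\ref{lem:dp} finishes the proof.
\end{proof}

\section{Hardness of approximating tree-independence number}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Fix an integer $m\ge3$, put $r=4m(m+2)$, and let $w$ be a positive multiple of $r^4\cdot r!$. Put
\[
g=\frac{4wm}{m+1},\qquad K=6wm,\qquad \eta=2^{-r-1}.
\]
All these numbers are constants. Let $H=(U,E)$ be an instance from Theorem~\ref{thm:GL}; we may assume $E\ne\emptyset$. For the coloring $c$ of a yes-instance, any $s$ colors occupy at most $r^2-(r-s)(r-1)\le(s+1)r$ places of an edge. That is,
\begin{equation}\label{eq:fraction}
\text{any $s$ colors occupy at most a fraction $(s+1)/r$ of each edge.}
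\end{equation}

\subsection{The link}

An \emph{event} is a pair $p=(u,D)$ with $u\in U$, $D\subseteq[r]$, and $|D|\le m$. It \emph{holds} under $c$ if $c(u)\in D$. An \emph{item} is a tuple $(v,i,p,p')$, where $v\in U$, $i\in\{r/4,\dots,3r/4\}$, and $p,p'$ are events. We use two kinds of lists of $r^4$ items.
\begin{itemize}
\item A \emph{left test} of type $(i,p)$ is given by a set $D'$ of at most $m$ colors, an edge $e$, and an edge $e_{u'}$ for each $u'\in e$. Its items are $(v,i,p,(u',D'))$ for $u'\in e$ and $v\in e_{u'}$.
\item A \emph{right test} of type $(i,p')$ is given by a set $D$ of at most $m$ colors, an edge $e$, and an edge $e_u$ for each $u\in e$. Its items are $(v,i,(u,D),p')$ for $u\in e$ and $v\in e_u$.
\end{itemize}
Put $s_i=wr/(i+m+2)$, which is a multiple of $r^4$. We have
\begin{equation}\label{eq:sizes}
s_i\le s_{r/4}=g
\qquad\text{and, for $i>r/4$,}\qquad
s_i+s_{r-i+1}\ge\frac{4wr}{r+2m+5}\ge g.
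\end{equation}

The \emph{link} is the following graph of polynomial size. Each left test of type $(i,p)$ contributes $s_i$ new \emph{left vertices}, and each right test of type $(i,p')$ contributes $s_{r-i}$ new \emph{right vertices}. The vertices of a test are divided equally among its $r^4$ items, and we identify the test with this set of vertices. Two vertices on the same side are adjacent if they belong to different tests. Two vertices on opposite sides are adjacent if they belong to the same item. Each side has independence number at most $g\le4w$.

A \emph{cut} of the link is a vertex set that contains, for every item, all its left vertices or all its right vertices. A \emph{question} is a pair $(u,u')\in U^2$, and an \emph{answer} is a pair in $[r]^2$. Under $c$, the \emph{correct} answer to $(u,u')$ is $(c(u),c(u'))$. A \emph{probe} is the union of a left test of some type $(i,(u,D))$ and a right test of some type $(i',(u',D'))$. Its question is $(u,u')$, and it \emph{covers} the answers in $D\times D'$.

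For a yes-instance, call an item $(v,i,p,p')$ \emph{true} if $p'$ holds, or if $c(v)\le i$ and $p$ does not hold. Otherwise call it \emph{false}. The \emph{resting cut} $R$ consists of the left vertices of true items and the right vertices of false items.

\begin{lemma}\label{lem:linkyes}
For a yes-instance, $\alpha(R)\le2w$. Moreover, $|R\cap\pi|\le w/m$ for every probe $\pi$ that covers the correct answer to its question.
\end{lemma}

\begin{proof}
By~\eqref{eq:fraction}, the fraction of true items in a left test of type $(i,p)$ is at most $(m+1)/r+(i+1)/r$. If $p$ holds, it is at most $(m+1)/r$. The fraction of false items in a right test of type $(i,p')$ is at most $(m+1)/r+(r-i+1)/r$. If $p'$ holds, it is zero.

So $R$ has at most $w$ vertices in each test. An independent set meets at most one test on each side, which gives $\alpha(R)\le2w$. If a probe covers the correct answer, then both of its events hold, and it meets $R$ in at most $g(m+1)/r=w/(m+2)$ vertices.
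\end{proof}

\begin{lemma}\label{lem:linkno}
For a no-instance, every cut $S$ has a question $q$ with the following property. For every set $Z$ of at most $m$ answers, some probe $\pi$ with question $q$ covers $Z$ and satisfies $\alpha(S\cap\pi)\ge g$. In particular, $\alpha(S)\ge g$.
\end{lemma}

\begin{proof}
Call an item \emph{left} if $S$ contains all its left vertices, and \emph{right} otherwise. Call a triple $(i,p,p')$ \emph{left} if the set of $v$ for which $(v,i,p,p')$ is left has measure at least $1/2$, and \emph{right} otherwise. In either case, some edge consists entirely of vertices $v$ whose items are of the same kind as the triple.

Call $u\in U$ \emph{$i$-left} if, for every set $D$ of at most $m$ colors, $S$ contains a left test of type $(i,(u,D))$. Define \emph{$i$-right} in the same way with right tests. We claim that for every $i$, some vertex is $i$-left or $i$-right.

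Suppose not. For each $u$, choose sets $D_u$ and $D'_u$ witnessing the two failures. Consider the triples
\[
\bigl(i,(u,D_u),(u',D'_{u'})\bigr),\qquad (u,u')\in U^2 .
\]
Fix $u$ and $D'$. The vertices $u'$ for which $(i,(u,D_u),(u',D'))$ is left contain no edge, since otherwise $S$ would contain a left test of type $(i,(u,D_u))$. So they have measure less than $\eta$. Summing over $D'$ and averaging over $u$, we find that the displayed triple is left for a set of pairs $(u,u')$ of measure less than $2^r\eta=1/2$. By symmetry, it is right for a set of measure less than $1/2$. This contradiction proves the claim.

Given $Z$, let $D$ and $D'$ be its two projections. Suppose that some $u$ is $(r/4)$-left. Take $q=(u,u')$ with any $u'$. Then $S$ contains a left test of type $(r/4,(u,D))$, which is independent and has size $g$. Any right test with event $(u',D')$ completes the probe. The case of a $(3r/4)$-right vertex is symmetric.

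In the remaining case, the claim gives a $(3r/4)$-left vertex. Let $i$ be least such that some $u$ is $i$-left. Then $i>r/4$, so some $u'$ is $(i-1)$-right. Take $q=(u,u')$. The cut contains a left test of type $(i,(u,D))$ and a right test of type $(i-1,(u',D'))$. These tests share no item, so their union is independent. It has size at least $g$ by~\eqref{eq:sizes}.
\end{proof}

\subsection{The construction}

\paragraph{The line.}
Let $\nu$ be $(4K+1)r^{2m}$ times the number of vertices of the link. We divide an interval of the real line into nested \emph{blocks} of levels $1,\dots,m$. Each block of level $j$ has a \emph{history}, which is a sequence of $j-1$ questions.
\begin{itemize}
\item A \emph{run} of level $j$ consists of $4K+1$ consecutive blocks of level $j$ with the same history. Its first $2K$ blocks and its last $2K$ blocks form its two \emph{pads}. One \emph{middle block} remains.
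\item A block of level $m$ is a unit interval with integer ends.
\item A block of level $j<m$ with history $h$ consists of $2\nu+1$ consecutive \emph{groups}. Each group consists of consecutive runs of level $j+1$, one with history $(h,q)$ for every question $q$.
\end{itemize}
The whole line is one run of level $1$ with empty history. Its length is polynomial, since $m$ is constant.

\paragraph{The graph $G_0$.}
For every $j\in[m]$ we build \emph{strand $j$}, a sequence of copies of the link. From left to right, each block of level $j$ contributes $r^{2(j-1)}$ consecutive links, one for each sequence of answers to the questions in its history. Thus strand $j$ has at most $\nu$ link vertices in one run of level~$j$.

Between any two consecutive links, and at both ends of the strand, we put a \emph{junction}. This is an independent set of $K$ new vertices, each adjacent to all right vertices of the preceding link and all left vertices of the following link, where these exist. Every end of a block of level $j$ corresponds to one junction of strand~$j$.

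For every integer point $x$ of the line we add one vertex, the \emph{column} at $x$, adjacent to all vertices of the junctions corresponding to $x$. It is a \emph{$j$-column} if $x$ is an end of a block of level $j$. A $j$-column is also a $j'$-column for all $j'>j$, so it is adjacent to a junction of each of the strands $j,\dots,m$. This completes~$G_0$.

The sides of links, the junctions, and the columns partition $V(G_0)$. Each part has independence number at most $K$ and has neighbors in at most $m$ other parts. Hence
\begin{equation}\label{eq:growth}
\alpha_2(G_0)\le(m+1)^2K.
\end{equation}

\paragraph{The graph $G$.}
A \emph{label} is a sequence $(\pi_1,\dots,\pi_j)$ with $j\in[m]$, where $\pi_i$ is a probe in a link $\lambda_i$ of strand $i$. We require, for all $i<i'\le j$, that
\begin{itemize}
\item the $i$th question in the history of $\lambda_{i'}$ is the question of $\pi_i$, and
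\item $\pi_i$ covers the $i$th answer of $\lambda_{i'}$.
\end{itemize}
For every label of length $j$ we add an independent set of $2wj$ \emph{apex vertices}. They are adjacent to the apex vertices of all other labels, to all junction vertices, and to all link vertices of strands $1,\dots,j$ outside $\pi_1\cup\dots\cup\pi_j$. They have no other neighbors. The resulting graph is $G$. There are polynomially many labels, so $G$ can be constructed in polynomial time.

\subsection{Yes-instances}

\begin{lemma}\label{lem:yes}
If $H$ is a yes-instance, then $\tin(G_0)\le\tin(G)\le(2m+12)w$.
\end{lemma}

\begin{proof}
The first inequality holds because $G_0$ is an induced subgraph of $G$. We describe a path decomposition of $G$ as a sequence of insertions and deletions. All apex vertices are present throughout.

To \emph{open} a link, insert its left vertices. To \emph{flip} an item, insert its right vertices and then delete its left vertices. To \emph{close} a link, delete its right vertices. To \emph{pass} a junction, insert and delete its vertices one at a time.

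A strand is processed as follows. Open its first link and pass its first junction. Then, for each link in turn, flip the false items, flip the true items, open the next link if there is one, pass the next junction, and close the current link. In each block, exactly one link has all its answers correct. In this link the strand \emph{pauses} just after the false items are flipped. At that moment its vertices in the bag form the resting cut of this link.

We interleave the strands by visiting the integer points $x$ from left to right. At $x$, insert the column. Then take the strands with a junction at $x$ one after another, and process each until its next pause or its end. Finally delete the column. Every vertex is inserted once, and the ends of every edge are present together at some moment. So this is a path decomposition.

Let $J$ be an independent set in a bag. The bag has at most one column and at most one junction vertex. At most one strand is being processed, and its link vertices in the bag lie in two sides of links. These parts contribute at most $8w+2$ vertices to $J$. Each paused strand contributes at most $2w$, by Lemma~\ref{lem:linkyes}. This proves the bound when $J$ has no apex vertex.

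Otherwise, the apex vertices of $J$ belong to one label $(\pi_1,\dots,\pi_j)$, with links $\lambda_1,\dots,\lambda_j$. Together with the paused strands of index greater than $j$, they contribute at most $2wm$. A paused strand $i\le j$ contributes only vertices of $\pi_i$, and hence nothing unless it is paused at $\lambda_i$. If there are such strands, let $i'$ be the largest index of one. It contributes at most $2w$. The answers of $\lambda_{i'}$ are correct, so every $\pi_i$ with $i<i'$ covers the correct answer to its question. By Lemma~\ref{lem:linkyes}, each paused strand $i<i'$ contributes at most $w/m$. In total,
\[
|J|\le(8w+2)+2wm+2w+w\le(2m+12)w.\qedhere
\]
\end{proof}

\subsection{No-instances}

Fix a tree decomposition $\td=(T,\{X_t\})$ of $G_0$ or of $G$ with $\alpha(\td)<K$. No bag contains a whole junction. By Observation~\ref{obs:biclique}, we can choose for each junction a node whose bag contains its entire neighborhood.

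A node $t$ \emph{crosses} a link if it lies on the path between the nodes chosen for the two junctions of the link. In that case, $X_t$ meets the link in a cut. Indeed, if $u$ is a left vertex and $v$ a right vertex of one item, then $T_u\cup T_v$ is connected and contains both ends of this path. If $\td$ decomposes $G$, then $X_t$ also contains all apex vertices.

A column $z\notin X_t$ \emph{lies in} the component of $T-t$ that contains $T_z$. The columns are independent, so each bag contains fewer than $K$ of them. A node $t$ \emph{$j$-splits} a closed interval of the line if the interval has two $j$-columns lying in different components of $T-t$. The nodes chosen for the junctions at these two columns are then separated by $t$. Hence $t$ crosses a link within the interval on each of the strands $j,\dots,m$.

A node is \emph{$j$-double} if it $j$-splits two intervals with disjoint interiors. Such a node crosses two different links on each of the strands $j,\dots,m$.

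\begin{lemma}\label{lem:split}
Let $C$ be an interval with at least $2K$ $j$-columns. Let $P$ be a path of $T$ whose ends $t^-$ and $t^+$ respectively $j$-split intervals $B^-$ and $B^+$, where $B^-$ is to the left of $B^+$. Intervals may share endpoints.
\begin{enumerate}
\item[(i)] Some node of $T$ $j$-splits $C$.
\item[(ii)] Every node of $P$ $j$-splits the smallest interval containing $B^-\cup B^+$.
\item[(iii)] If $C$ lies between $B^-$ and $B^+$ and no node of $P$ is $j$-double, then some node of $P$ $j$-splits $C$.
\end{enumerate}
Part (i) does not involve $P$, and part (ii) does not involve $C$.
\end{lemma}

\begin{proof}
Suppose that no node of a subtree $T'$ $j$-splits $C$. For $t\in V(T')$, let $\Gamma(t)$ be the component of $T-t$ in which all $j$-columns of $C$ outside $X_t$ lie. We claim that some $\Gamma(t)$ is disjoint from $T'$. Otherwise each node $t$ of $T'$ points to its neighbor in $T'\cap\Gamma(t)$, and two adjacent nodes $t,t'$ point to each other. Then $\Gamma(t)$ and $\Gamma(t')$ are disjoint. But some $j$-column of $C$ is outside $X_t\cup X_{t'}$ and lies in both. This proves the claim, and the case $T'=T$ gives~(i).

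Let $t\ne t^-$ be a node of $P$. Some $j$-column of $B^-$ lies in a component of $T-t^-$ not containing $t$. This column lies in the component of $T-t$ containing $t^-$. The same holds for $B^+$ and $t^+$. This proves (ii) for the inner nodes of $P$, and (ii) is immediate for the ends.

For (iii), suppose that no node of $P$ $j$-splits $C$. By the claim, $\Gamma(t)$ is disjoint from $P$ for some $t\in V(P)$. Take a $j$-column of $C$ lying in $\Gamma(t)$, at a point $x$. Some $j$-column of $B^-$, at a point $x^-$, lies in another component of $T-t$. This follows from the previous paragraph if $t\ne t^-$, and from the definition of splitting if $t=t^-$. Choose $x^+\in B^+$ in the same way. Then $t$ $j$-splits both $[x^-,x]$ and $[x,x^+]$, so it is $j$-double, a contradiction.
\end{proof}

Assume from now on that $H$ is a no-instance. For every cut $S$ of the link, fix a question $q(S)$ as in Lemma~\ref{lem:linkno}.

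\begin{lemma}\label{lem:descent}
There are a node $t$, an index $j\in[m]$, and links $\lambda_1,\dots,\lambda_j$ such that:
\begin{enumerate}
\item[(i)] $\lambda_i$ belongs to strand $i$ and is crossed by $t$;
\item[(ii)] with $S_i=X_t\cap V(\lambda_i)$, the history of $\lambda_i$ is $(q(S_1),\dots,q(S_{i-1}))$;
\item[(iii)] $j=m$, or $t$ is $(j+1)$-double.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in rounds $j=1,2,\dots$. At the start of round $j$ we have a path $P$ of $T$, links $\lambda_1,\dots,\lambda_{j-1}$ with cuts $S_1,\dots,S_{j-1}$, and a run $A$ of level $j$. We maintain three conditions:
\begin{itemize}
\item for $i<j$, every node $t$ of $P$ crosses $\lambda_i$ and satisfies $X_t\cap V(\lambda_i)=S_i$;
\item the history of $A$ is $(q(S_1),\dots,q(S_{j-1}))$;
\item one end of $P$ $j$-splits the first pad of $A$, and the other $j$-splits the second.
\end{itemize}
For $j=1$, let $A$ be the whole line and apply Lemma~\ref{lem:split}(i) to its pads.

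By Lemma~\ref{lem:split}(ii), every node of $P$ $j$-splits $A$, so it crosses a link of strand $j$ within $A$. If $j=m$, take any node $t$ of $P$ and any such link $\lambda_j$, and stop. If $j<m$ and some node $t$ of $P$ is $(j+1)$-double, stop in the same way with this node.

Otherwise, consider the middle block of $A$. The ends of $P$ also $(j+1)$-split the pads of $A$. By Lemma~\ref{lem:split}(iii), each pad of level $j+1$ in the middle block is $(j+1)$-split by a node of $P$. For each of the $2\nu+1$ groups of this block, choose such nodes for its first and last pad, and take the subpath of $P$ between them. All nodes of this subpath $(j+1)$-split the group, by Lemma~\ref{lem:split}(ii). No node of $P$ is $(j+1)$-double, so the subpaths are pairwise disjoint.

Strand $j$ has at most $\nu$ link vertices in $A$. Along $P$, each enters the bag at most once and leaves it at most once. So on the subpath $P'$ of some group, none of them enters or leaves.

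To fix a link crossed throughout $P'$, note that every node of $P'$ crosses some link of strand $j$ in $A$. Choose one node $t_0$ of $P'$ and such a link $\lambda_j$, and put $S_j=X_{t_0}\cap V(\lambda_j)$. Then $S_j$ is a cut, and $X_t\cap V(\lambda_j)=S_j$ for all $t$ on $P'$. For links chosen in earlier rounds, this equality with a cut is the only consequence of crossing that is used. Accordingly, for $i<j$ we read ``crosses $\lambda_i$'', in the first condition and in (i), as ``meets $\lambda_i$ in a cut''. The last link is crossed in the original sense.

The chosen group contains a run $A'$ with history $(q(S_1),\dots,q(S_j))$. Each pad of $A'$ is the first or last pad of the group, or lies between these two. By Lemma~\ref{lem:split}(iii), each is $(j+1)$-split by a node of $P'$. The subpath between these two nodes, together with $A'$, starts round $j+1$.
\end{proof}

\begin{lemma}\label{lem:no}
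If $H$ is a no-instance, then $\tin(G_0)\ge mg$ and $\tin(G)\ge m(g+2w)$.
\end{lemma}

\begin{proof}
Both bounds are smaller than $K$, so it suffices to consider a decomposition $\td$ as above. Take $t$, $j$, the links $\lambda_i$, and the cuts $S_i$ from Lemma~\ref{lem:descent}. For $i\le j$, let $Z_i$ consist of the $i$th answers of $\lambda_{i+1},\dots,\lambda_j$. By Lemma~\ref{lem:linkno}, some probe $\pi_i$ of $\lambda_i$ with question $q(S_i)$ covers $Z_i$ and satisfies $\alpha(S_i\cap\pi_i)\ge g$. On each strand $i>j$, the node $t$ crosses two links, and each of them contains an independent subset of $X_t$ of size~$g$.

There are no edges between different links. So $X_t$ contains an independent set $J$ of link vertices with $|J|=jg+2(m-j)g\ge mg$, whose vertices on strands $1,\dots,j$ lie in $\pi_1\cup\dots\cup\pi_j$. This proves the bound for~$G_0$.

Now let $\td$ decompose $G$. By Lemma~\ref{lem:descent}(ii) and the choice of the sets $Z_i$, the sequence $(\pi_1,\dots,\pi_j)$ is a label. Its $2wj$ apex vertices have no neighbors in $J$, and they lie in $X_t$ because $t$ crosses $\lambda_j$. Since $g\ge2w$,
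\[
\alpha(X_t)\ge j(g+2w)+2(m-j)g\ge m(g+2w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The gaps between Lemmas~\ref{lem:yes} and~\ref{lem:no} do not depend on $w$, and as $m\to\infty$ they satisfy
\[
\frac{m(g+2w)}{(2m+12)w}\to3\qquad\text{and}\qquad\frac{mg}{(2m+12)w}\to2.
\]
Fix $m$ so that they exceed $3-\eps/2$ and $2-\eps/2$. Given a large $k$, let $w$ be the largest multiple of $r^4\cdot r!$ with $(2m+12)w\le k$. Then $(2m+12)w/k\to1$ as $k\to\infty$. For all sufficiently large $k$, the graph $G$ therefore proves (a). The graph $G_0$, together with~\eqref{eq:growth}, proves~(b).
\end{proof}

\section{Conclusion}\label{sec:concl}

Assuming $\textsf{P}\ne\NP$, the best approximation ratio for the tree-independence number is exactly $2$ when both $k$ and $\alpha_2$ are fixed, and at least $3$ when only $k$ is fixed.

We have not determined the best ratio for general graphs. A lower bound above $3$ needs a different construction. In ours, the apex vertices have independence number at most $k$ and deleting them leaves a growth-bounded graph, so Theorem~\ref{thm:alg} decomposes the yes-instances with independence number at most~$3k$.

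Two questions concern the algorithm. Can its running time be reduced to $f(k)\,n^{\OO(k)}$? And is the ratio $2$ attainable when only balls of radius one have bounded independence number, that is, on $K_{1,d}$-free graphs?

\end{document}
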